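\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\oF}{\overline{\F}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\eo}{\mathfrak{o}}
\newcommand{\Kt}{\mathrm{Kt}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
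\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{punkt}[theorem]{$\!\!$}

\begin{document}
\title{The possible coefficients of a ``Weil-''cohomology theory for arithmetic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Coefficients over $\oF_p$} \label{sec:1}

The endomorphism algebra of a supersingular elliptic curve over $\oF_p$ is a quaternion algebra ramified at $p$ and $\infty$, and it has to act on the two-dimensional $H^1$ of any Weil cohomology. As Serre observed, this rules out $\R$ and $\Q_p$ as fields of coefficients. The fields $\Q_l$ for $l \neq p$ and the fraction field of $W(\oF_p)$ do occur. One may also replace vector spaces by a non-neutral Tannakian category. In this way Scholze \cite[Conjecture 9.5]{Sch} expects even a $\Q$-linear theory, with values in Kottwitz' category $\Kt_{\Q}$.

Deninger \cite{D1} found a counterpart of Serre's observation for the cohomology of arithmetic curves whose existence he conjectures: its coefficients cannot be real. He left open whether $\Kt_{\Q}$ might be a target. As a simpler candidate he proposed the $\R$-linear category $K_{\R}$ of $\Z/2$-graded complex vector spaces with a real structure in degree $0$ and a quaternionic structure in degree $1$.

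In this note we determine all restrictions on the coefficients which come from the parity of the orders of Artin $L$-functions at $s = 1/2$. They are much more severe than in characteristic $p$. A field of coefficients has to contain the infinite extension
\[
M = \Q(\sqrt{2}, \sqrt{3}, \sqrt{5}, \sqrt{7}, \sqrt{11}, \ldots) \; ,
\]
and $-1$ has to be a sum of two squares in it. Thus every $\Q_l$ and every number field is excluded along with $\R$. The Tannakian form of the result excludes $\Kt_{\Q}$. Conversely, the part of the cohomology which is forced by the signs in the functional equations can be defined over every field satisfying these two conditions. These statements are unconditional. Under Serre's vanishing conjecture the forced part accounts for all zeroes at $s = 1/2$.

\section{Coefficients over $\spec \Z$} \label{sec:2}

In the formalism of \cite[\S\,2]{D1}, the cohomology $H^1(\overline{\spec \eo_k})$ of the compactified spectrum of a number ring carries a functorial endomorphism $\theta$ whose eigenvalues are the non-trivial zeroes of $\zeta_k(s)$. As in \cite[Theorem 2.13]{D1}, only the generalized eigenspace $V_k$ of $\theta$ for the eigenvalue $1/2$ will matter. It depends covariantly on the number field $k$.

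Let $\Th$ be a Tannakian category, not necessarily neutral, over a field $F = \End(\mathbf{1})$ of characteristic zero. The basic example is the category of finite dimensional $F$-vector spaces. If a finite group $G$ acts on an object $X$ of $\Th$, the $F$-valued function $g \mapsto \tr(g \mid X)$ is the character of the representation obtained by applying a fibre functor. We fix an embedding of $\oQ \subset \C$ into an algebraic closure $\overline{F}$ and use it to view this function as a complex character. A character is called symplectic if its representation has an invariant non-degenerate alternating form. We write $W(\chi)$ for the root number of an Artin character $\chi$, and $\Ha_K$ for the quaternion algebra $(-1,-1)$ over a field $K$.

Consider a covariant functor $k \mapsto V_k$ from number fields to $\Th$. We say that it has Galois descent if $V_{k^H} \to V_k^H$ is an isomorphism for all $k$ and all $H \subset \Aut(k)$. For $k/\Q$ Galois with group $G$, let $\nu_k$ be the character of $G$ on $V_k$. Here are four properties that one may ask for, each for all such $k$.

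\begin{punkt} \label{artin}
$\langle \nu_k, \chi \rangle = \ord_{s=1/2} L(\chi,s)$ for all irreducible characters $\chi$ of $G$.
\end{punkt}

This is property 2.12 of \cite{D1}. Deninger's theorem says that it cannot hold for real vector spaces. Applied to permutation characters it gives a condition which involves only zeta functions:

\begin{punkt} \label{dedekind}
$\rk V_k^H = \ord_{s=1/2} \zeta_{k^H}(s)$ for all subgroups $H$ of $G$.
\end{punkt}

Property \ref{dedekind} also follows from Galois descent together with the basic formula $\rk V_k = \ord_{s=1/2} \zeta_k(s)$ for all number fields. Descent is part of the expected formalism, cf.\ \cite[2.8, 2.10]{D2}. The rank formula alone imposes no condition on $F$: take spaces $F^n$ of the right dimensions, and send isomorphisms of fields to the identity and all other embeddings to zero.

\begin{punkt} \label{root}
The functor has Galois descent, and $\nu_k$ is the sum of the irreducible symplectic characters $\chi$ of $G$ with $W(\chi) = -1$.
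\end{punkt}

Over $\C$, functors with property \ref{root} were constructed in \cite{D2}. They satisfy \ref{artin} precisely if the following conjecture of Serre is true, cf.\ \cite[\S\,2]{D1}.

\medskip
\noindent {\bf Vanishing Conjecture} {\it Let $\chi$ be an irreducible Artin character over $\Q$. Then $\ord_{s=1/2} L(\chi,s)$ is $1$ if $\chi$ is symplectic with $W(\chi) = -1$, and $0$ otherwise.}
\medskip

The last property retains only a parity.

\begin{punkt} \label{parity}
$(-1)^{\langle \nu_k, \tau \rangle} = W(\tau)$ for all $\Q$-valued symplectic characters $\tau$ of $G$.
\end{punkt}

Each of the other three properties implies \ref{parity}. For \ref{root} this follows from \ref{signs} below. By Artin's induction theorem, $\tau$ is a $\Q$-linear combination of permutation characters. Hence \ref{dedekind} gives $\langle \nu_k, \tau \rangle = \ord_{s=1/2} L(\tau,s)$, and \ref{parity} follows from the functional equation.

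\begin{theorem} \label{main}
1) For a Tannakian category $\Th$ over a field $F$ of characteristic zero, the following assertions are equivalent:
\begin{itemize}
\item[a)] There is a $\Th$-valued functor with property \ref{parity}.
\item[b)] There is a $\Th$-valued functor with property \ref{root}.
\item[c)] $F$ contains $\sqrt{p}$ for every prime number $p$, and $\Th$ has an object $X$ of rank two with an $F$-algebra homomorphism $\Ha_F \to \End X$.
\end{itemize}
In particular, c) is necessary for the existence of a functor with property \ref{artin} or \ref{dedekind}.

2) Assume c). Then there is a $\Th$-valued functor with Galois descent and property \ref{artin} under either of the following hypotheses:
\begin{itemize}
\item[i)] The vanishing conjecture holds.
\item[ii)] All Artin $L$-functions are holomorphic at $s = 1/2$, and $F$ contains $\zeta + \zeta^{-1}$ for all roots of unity $\zeta$.
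\end{itemize}
\end{theorem}

The object $X$ plays the role of the $H^1$ of a supersingular elliptic curve. Among vector spaces it exists if and only if $\Ha_F$ is split, i.e.\ if $-1$ is a sum of two squares in $F$. Thus $M(i)$ is a minimal field satisfying c).

Every square class of $\Q_p^{\times}$ contains a positive integer. Hence $M_p = M\Q_p$ is the compositum of all quadratic extensions of $\Q_p$. It has degree $4$ for odd $p$ and degree $8$ for $p = 2$, and it contains $i$, $\sqrt{p}$ and $\mu_{p^2-1}$. Vector spaces over an extension $F$ of $\Q_p$ therefore satisfy c) if and only if $F \supset M_p$. We record the negative consequences.

\begin{cor} \label{cor}
There is no functorial cohomology theory $(H^1, \theta)$ for arithmetic curves with property \ref{artin}, or merely with property \ref{dedekind}, whose coefficient field is formally real, finitely generated over $\Q$, equal to $\Q_l$, or equal to the fraction field of $W(\oF_l)$, for any prime $l$. Nor is there such a theory with values in (the ind-category of) a Tannakian category over $\Q$ or $\Q_l$, for example in $\Kt_{\Q}$.
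\end{cor}

Here, as in \cite[Theorem 2.13]{D1}, the operator $\theta$ is understood to be a morphism in the target category. The category $K_{\R}$ does satisfy c), with $X$ the quaternions placed in degree $1$.

To prove that there are no further obstructions we have to control Schur indices. A symplectic character $\chi$ need not be realizable over $M(i,\chi)$, see \ref{example}. It turns out that such characters never have root number $-1$.

\begin{theorem} \label{schur}
Let $G$ be the Galois group of a finite extension of number fields, and let $\chi$ be an irreducible symplectic character of $G$ with $W(\chi) = -1$. Then the simple factor of $M(\chi)[G]$ belonging to $\chi$ is a matrix algebra over $\Ha_{M(\chi)}$.
\end{theorem}

For Artin twists of abelian varieties, relations between Schur indices and root numbers were proved by Rohrlich \cite{R} and Sabitova \cite{Sa}; see also the discussion in \cite{BD}. There they are predicted by the rational structure coming from the Mordell--Weil group. For $V_k$ no such group is known \cite{D2}. Theorem \ref{main} shows that $V_k$ cannot be obtained functorially by complexifying an abelian group, or even a vector space over a number field.

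\section{The square roots of the primes} \label{sec:3}

We recall some facts on root numbers from \cite{De}, \cite{Ma} and \cite[\S\,3]{T}.

\begin{punkt} \label{signs}
Symplectic characters have even degree. They remain symplectic under pullback, induction, Galois conjugation and multiplication by characters of rational representations. Any symplectic character has the form
\[
\rho = \kappa + \overline{\kappa} + \sum_{\varphi} \langle \rho, \varphi \rangle \varphi \; ,
\]
where $\kappa$ is a character and $\varphi$ runs over the irreducible symplectic characters.

Over a local field, a symplectic Artin character has a root number $W(\rho) = \pm 1$ which does not depend on the choice of an additive character. Root numbers take sums to products, and locally $W(\kappa + \overline{\kappa}) = (\det \kappa)(-1)$. The global root number is the product of the local ones. It is invariant under induction, and it equals $1$ on $\kappa + \overline{\kappa}$.
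\end{punkt}

\begin{punkt} \label{galois}
Let $\rho$ be symplectic over a non-archimedean local field with $q$ elements in the residue field, and let $a(\rho)$ be its conductor exponent. For an additive character of level zero and the measure giving the integers volume one, the local constant is
\[
\varepsilon(\rho) = W(\rho) \, q^{a(\rho)/2} \; .
\]
For the unramified quadratic character $\eta$ we have $W(\rho\eta) = (-1)^{a(\rho)} W(\rho)$. Since $\det \rho = 1$, we have $\varepsilon(\rho^{\sigma}) = \sigma \varepsilon(\rho)$ for $\sigma \in \Gal(\oQ/\Q)$. This gives Fr\"ohlich's formula
\begin{equation} \label{eq:1}
W(\rho^{\sigma}) = W(\rho) \, \frac{\sigma \sqrt{N(\rho)}}{\sqrt{N(\rho)}} \; ,
\end{equation}
where $N(\rho)$ is the absolute norm of the conductor. It holds locally and hence globally. In particular, symplectic root numbers are invariant under $\Gal(\oQ/M)$.
\end{punkt}

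It has been known since Fr\"ohlich's work that the factor in \eqref{eq:1} can be $-1$ if there is wild ramification, cf.\ \cite{Ma}. We need examples for every prime, with the smallest possible field of values.

\begin{prop} \label{sqrt}
For every prime $p$ there is a symplectic Artin character $\chi$ over $\Q$ with values in $\Q(\sqrt{p})$ whose conjugate $\chi^*$ over $\Q$ satisfies $W(\chi^*) = -W(\chi)$.
\end{prop}

\begin{proof}
Let $I$ be the inertia group of $\Q_p$. Put $E = \Q_p(p^{1/p})$ and let $\pi_E$ be the permutation character of degree $p$ attached to $E/\Q_p$. We first construct an irreducible symplectic $\Q$-valued character $\varphi_0$ of a finite quotient of $I$, invariant under Frobenius, such that
\begin{equation} \label{eq:2}
a(\varphi_0) \quad \text{and} \quad a(\varphi_0 \pi_E) + p \, a(\varphi_0) \quad \text{are odd.}
\end{equation}

For $p = 2$ take the character of $I$ on the $3$-adic Tate module of $y^2 = x^3 - x$. This curve has potentially good reduction. So the representation has finite image, determinant one and rational traces \cite[\S\,2]{ST}. The curve has conductor $2^5$, and its twist $y^2 = x^3 - 4x$ by $\sqrt{2}$ has conductor $2^6$. The numbers in \eqref{eq:2} are therefore $5$ and $21$. If $\varphi_0$ were reducible, it would have the form $\lambda + \lambda^{-1}$ and $a(\varphi_0)$ would be even.

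For odd $p$, the field $\Q_p^{\nr}(p^{1/(2p(p-1))})$ contains $\mu_p$ and is Galois over $\Q_p$. Its group over $\Q_p^{\nr}$ is $J = \mu_p \rtimes \langle x \rangle$, where $x$ has order $2(p-1)$ and acts on $\mu_p$ by a primitive root. The centralizer of $\mu_p$ is cyclic of order $2p$, and its $p-1$ faithful linear characters form a single orbit. Inducing any of them gives the only faithful irreducible character $\varphi_0$ of $J$. By uniqueness it is $\Q$-valued and invariant under Frobenius. It is symplectic because it is induced from a faithful two-dimensional character of the binary dihedral group $\mu_p \rtimes \langle x^{(p-1)/2} \rangle$.

The characters $\varphi_0$ and $\pi_E - 1$ agree on wild inertia and have no inertia invariants. Hence $a(\varphi_0)$ equals the discriminant exponent $2p-1$ of $E$. Over $E$ the character $\varphi_0$ becomes tame, still without invariants. So the formula for the conductor of an induced character gives the even number
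\[
a(\varphi_0 \pi_E) = (p-1) + (p-1)(2p-1) \; .
\]
This proves \eqref{eq:2}.

Next we extend $\varphi_0$ to $\Gal(\oQ_p/\Q_p)$. By Schur's lemma, an operator inducing the action of a Frobenius element is unique up to a scalar and multiplies the invariant alternating form by a constant. We scale it so that it preserves the form, which determines it up to sign. Some power of it centralizes the finite image of $I$ and is therefore $\pm 1$. Thus $\varphi_0$ has exactly two symplectic extensions $\varphi$ and $\varphi\eta$, both with finite image. They are permuted by $\Gal(\oQ/\Q)$, and their root numbers are opposite since $a(\varphi_0)$ is odd. If $\sigma$ fixes $\sqrt{p}$, then $W(\varphi^{\sigma}) = W(\varphi)$ by \eqref{eq:1}, and hence $\varphi^{\sigma} = \varphi$. So $\varphi$ takes its values in $\Q(\sqrt{p})$.

Finally we pass to number fields. By Krasner's lemma there is a finite Galois extension $k/\Q$ with a completion containing the field cut out by $\varphi$. The corresponding decomposition field $L$ has a place $v$ with $L_v = \Q_p$, and we may view $\varphi$ as a character of $\Gal(k/L)$. By weak approximation and Krasner's lemma, choose $L'/L$ of degree $p$ with $L' \otimes_L L_v = E$ such that all other places of $L$ above $p$ split completely. Let $\pi_{L'}$ be the permutation character of $L'/L$, and consider the symplectic character
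\[
\rho = \varphi \cdot (\pi_{L'} + p \cdot 1)
\]
over $L$. Its conductor exponent at $v$ is odd by \eqref{eq:2}. At the other places above $p$ it restricts to $2p\,\varphi$, so there the exponent is even. Let $\chi$ be the character over $\Q$ induced by $\rho$. It has values in $\Q(\sqrt{p})$, and its conductor $|d_L|^{\rho(1)} N(\rho)$ contains $p$ to an odd power. Now apply \eqref{eq:1} to an automorphism which moves $\sqrt{p}$ and fixes the square roots of all other primes.
\end{proof}

\begin{proof}[Proof of a) $\Rightarrow$ c) in Theorem \ref{main}]
Let $\chi$ be as in Proposition \ref{sqrt}, a character of $\Gal(k/\Q)$, say. Then $\chi + \chi^*$ is symplectic and $\Q$-valued with root number $-1$. By \ref{parity} the integers $\langle \nu_k, \chi \rangle$ and $\langle \nu_k, \chi^* \rangle$ are different. If $\sqrt{p} \notin F$, some automorphism of $\overline{F}/F$ would interchange $\chi$ and $\chi^*$ while fixing $\nu_k$, and they would be equal. Hence $\sqrt{p} \in F$.

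For the second condition we start from Deninger's argument. Let $k/\Q$ be a Galois extension with the quaternion group $H_8$ whose irreducible character of degree two has root number $-1$, see \cite{F}, \cite{O}. This character is $\Q$-valued, so by \ref{parity} its multiplicity $m$ in $\nu_k$ is odd. Let $z$ be the central involution of $H_8$. The kernel $Y$ of $z+1$ on $V_k$ has rank $2m$, and it carries an action of $F[H_8]/(z+1) = \Ha_F$. For vector spaces this already shows that $\Ha_F$ is split.

In general we take a determinant. A fibre functor over an algebraically closed field $\Omega$ turns $Y$ into $\Omega^2 \otimes U$, where $\dim U = m$ and $\Ha_F$ acts on the first factor. The Goldman element
\[
t = \tfrac{1}{2} (1 \otimes 1 - i \otimes i - j \otimes j - ij \otimes ij) \in \Ha_F \otimes_F \Ha_F
\]
interchanges the factors of $\Omega^2 \otimes \Omega^2$. For $1 \le a < m$, let $s_a \in \End(Y^{\otimes m})$ be the transposition of the factors $a$ and $a+1$ composed with the action of $t$ on these factors. On $(\Omega^2)^{\otimes m} \otimes U^{\otimes m}$ it transposes two copies of $U$ and does nothing else. Hence $\bigcap_a \ker(s_a + 1)$ is stable under $\Ha_F^{\otimes m}$ and has rank $2^m$. Since $m$ is odd, $\Ha_F^{\otimes m}$ is the algebra of matrices of size $2^{m-1}$ over $\Ha_F$. A diagonal matrix unit therefore cuts out an object $X$ of rank two with an action of $\Ha_F$.
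\end{proof}

\section{Root numbers and Schur indices} \label{sec:4}

In this section we prove Theorem \ref{schur}. Fix a prime $p$ and an embedding $\oQ \subset \oQ_p$, and let $K$ be a finite abelian extension of $\Q_p$ containing $M_p$.

\begin{punkt} \label{yamada}
We use the following results on Schur indices, for which we refer to \cite{Y}. A real valued irreducible character has Schur index at most $2$ (Brauer--Speiser). An irreducible character of a group of order prime to $p$ has Schur index $1$ over $\Q_p$. If $p$ is odd and $e$ is the tame ramification index of $K/\Q_p$, the Schur index over $K$ of a $K$-valued irreducible character divides $(p-1)/e$, see \cite[Chapter 4]{Y}. For $p = 2$ this index is $1$ because $i \in K$, see \cite[Chapter 5]{Y}.
\end{punkt}

For odd $p$ the number $e$ is even, since $\sqrt{p} \in K$. So if $p = 2$ or $p \equiv 3 \bmod 4$, every real valued irreducible character has Schur index $1$ over $M_p$. For the remaining primes the root number has to be used.

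\begin{punkt} \label{even}
Call a $K$-valued character $\rho$ of a finite group $G$ {\it $K$-even} if $\langle \rho, \tau \rangle$ is even for every character $\tau$ of a $K[G]$-module. An irreducible $K$-valued character with Schur index $2$ over $K$ is an example. By adjunction, the property is preserved by pullback along any homomorphism of finite groups and by multiplication with characters of $K[G]$-modules. It also passes to the invariants under a normal subgroup and to their complement, since $K[G]$-modules decompose in the same way.

Suppose that $\rho$ is $K$-even and that all irreducible symplectic characters $\varphi$ of $G$ have Schur index $1$ over $K$. Then for any signs $\delta(\varphi)$ which are constant on the orbits of $\Gal(\oQ_p/K)$ we have
\begin{equation} \label{eq:3}
\prod_{\varphi} \delta(\varphi)^{\langle \rho, \varphi \rangle} = 1 \; .
\end{equation}
Indeed, the sum over each orbit is the character of a $K[G]$-module.
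\end{punkt}

By a hyperelementary group we mean a semidirect product $C_0 \rtimes S$, where $C_0$ is cyclic of odd order and $S$ is a $2$-group. Subgroups and quotients of such groups are again hyperelementary.

\begin{lemma} \label{local}
Let $p \equiv 1 \bmod 4$, and let $D$ be a hyperelementary group which is the Galois group of an extension of $p$-adic fields. Then every real valued irreducible character $\varphi$ of $D$ has Schur index $1$ over $M_p$.
\end{lemma}

\begin{proof}
We argue by induction on $|D|$, beginning with the usual reduction to a cyclotomic algebra. We may assume that $\varphi$ is faithful. Write $D = C_0 \rtimes S$, and let $C$ be maximal among the abelian normal subgroups containing $C_0$. As $\Gamma = D/C$ is a $2$-group, $C$ is its own centralizer.

Let $\psi$ be a linear character of $C$ occurring in $\varphi$, and let $D_1$ be the normalizer of $\ker \psi$. The sum of the eigenspaces of $C$ for the Galois conjugates of $\psi$ affords a character $\varphi_1$ of $D_1$ which induces $\varphi$. It is cut out by an idempotent of $\Q[C]$, so that $\Q(\varphi_1) \subset \Q(\varphi)$. If $D_1 \neq D$, we are done by induction.

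Otherwise $\ker \psi$ is normal and hence trivial. Then $\psi$ identifies $C$ with some $\mu_n$ and $\Gamma$ with a subgroup of $(\Z/n)^{\times}$. We have $\varphi = \Ind_C^D \psi$ and $\Q(\varphi) = \Q(\mu_n)^{\Gamma}$. The simple factor of $\Q[D]$ belonging to $\varphi$ is the crossed product of $\Q(\mu_n)$ with $\Gamma$ defined by the extension
\[
1 \longrightarrow C_2 \longrightarrow S \longrightarrow \Gamma \longrightarrow 1 \; , \qquad C_2 = C \cap S \; .
\]
Put $E = M_p(\varphi)$ and $\Gamma_E = \Gal(E(\mu_n)/E) \subset \Gamma$, and let $S_E$ be the preimage of $\Gamma_E$ in $S$. We have to show that the class defined by $S_E$ in the Brauer group of $E$ is zero.

Let $I$ be the inertia group of $D$. Since $S$ is the group of a tame extension, we have $S = \langle x, y \rangle$ with $\langle x \rangle = S \cap I$ and $yxy^{-1} = x^r$ for a power $r$ of $p$. As $\varphi$ is real, some element of $S$ acts on $C$ by inversion. On $\langle x \rangle$ it acts by a power of $r$, and $r \equiv 1 \bmod 4$. It follows that $C \cap \langle x \rangle$ has order at most $2$. This group contains $[S,S]$, and $[S,S]$ contains the squares of the elements of $C_2$, again because of the inversion. Hence
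\[
|[S,S]| \le 2 \quad \text{and} \quad C_2 \subset \mu_4 \subset \Q_p \; .
\]

We claim that $S_E$ is abelian. Suppose that $S$ is not. Then $x^{r-1} \neq 1$. If $2^b \ge 4$ is the exact power of $2$ dividing $p-1$, the order of $x$ is therefore at least $2^{b+1}$, and its image in $\Gamma$ has order at least $2^b$. Let $C'$ be the part of $C$ of order prime to $2p$. The element $x$ acts trivially on $C' \cap I$, which embeds into tame inertia, and also on $C'/(C' \cap I)$. The orders being coprime, it acts trivially on $C'$. On $C_2$ it acts with order at most $2$. So $p$ divides $n$, and $x$ acts on the $p$-part of $C$ with order at least $2^b$, hence by a quadratic non-residue. Thus $x$ moves $\sqrt{p} \in \Q(\mu_p) \cap E$, and $S_E \neq S$. Since $|[S,S]| = 2$, all squares and commutators in $S$ are central. As $S$ has two generators, its proper subgroups are therefore abelian. This proves the claim.

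The class of $S_E$ thus lies in $\Ext(\Gamma_E, C_2)$. A generator $\zeta$ of $C_2$ exhibits this group as a quotient of $\Ext(\Gamma_E, \Z) = \Hom(\Gamma_E, \Q/\Z)$. So our Brauer class is that of a cyclic algebra $(\xi, \zeta)$ for a character $\xi$ of $\Gamma_E$. Extending $\xi$ to $\Gal(\Q_p(\mu_n)/\Q_p)$, we see that it comes from a class over $\Q_p$ which is killed by $4$. It vanishes because $4$ divides $[E : \Q_p]$.
\end{proof}

In the next proof we compare the root numbers of two characters which are congruent modulo $p$. This technique is familiar from Galois module theory and from work on the parity conjecture, e.g.\ \cite{N}. We need the following theorem of Deligne, \cite[Th\'eor\`eme 6.5]{De}; see also \cite{C}.

\begin{punkt} \label{deligne}
Over a non-archimedean local field of residue characteristic different from $p$, the modified constant $\varepsilon_0(\rho) = \varepsilon(\rho) \det(-\mathrm{Frob} \mid \rho^I)$ is a $p$-adic unit. Its residue class in $\oF_p$ depends only on the semisimplified reduction of $\rho$ modulo $p$. Here $\mathrm{Frob}$ is the geometric Frobenius and $\rho^I$ is the space of inertia invariants.
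\end{punkt}

If $\rho$ is symplectic, so is $\rho^I$, and then $\varepsilon_0(\rho) = \varepsilon(\rho)$.

\begin{prop} \label{plus}
Let $p \equiv 1 \bmod 4$, and let $G$ be the Galois group of a finite extension of number fields. Then $W(\rho) = 1$ for every $K$-even symplectic character $\rho$ of $G$.
\end{prop}

\begin{proof}
By the induction theorem over $\Q$, \cite[12.6]{S}, an odd multiple of the trivial character is an integral combination of characters $\Ind_H^G \tau$, with $H$ hyperelementary and $\tau$ the character of a $\Q[H]$-module. Hence $W(\rho)$ is a product of root numbers $W(\rho|_H \cdot \tau)$. The characters $\rho|_H \cdot \tau$ are symplectic and $K$-even. So we may assume that $G$ is hyperelementary.

Then $G = P \rtimes G'$, where $P$ is a cyclic $p$-group and $G'$ has order prime to $p$. For a character $\kappa$ of $G$, let $\kappa'$ be its pullback along $G \to G' \subset G$. By the conjugacy of complements we have $\kappa'(g) = \kappa(g')$, where $g'$ is the prime-to-$p$ part of $g$. The same construction applies to every subgroup of $G$, and the formula shows that it commutes with restriction and with Galois conjugation.

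The character $\rho'$ is a $K$-even symplectic character of $G/P$. By \ref{yamada} and \ref{galois} we can apply \eqref{eq:3} to this group with $\delta = W$. Using \ref{signs} we get $W(\rho') = 1$. It remains to show that $\rho$ and $\rho'$ have the same local root number at every place $v$. From now on we restrict both to a decomposition group $D$ at $v$, with inertia group $I$. If $v$ is archimedean, the restrictions are equal.

Suppose that $v$ divides $p$. Write $\rho = \kappa + \overline{\kappa} + \sum \langle \rho, \varphi \rangle \varphi$ on $D$ as in \ref{signs}. Under the reciprocity map $-1$ is represented by an element of $2$-power order in $D$. Hence $(\det \kappa)(-1) = (\det \kappa')(-1)$, and therefore
\[
W(\rho) W(\rho') = \prod_{\varphi} \big( W(\varphi) W(\varphi') \big)^{\langle \rho, \varphi \rangle} \; .
\]
By Lemma \ref{local} and \ref{galois}, formula \eqref{eq:3} shows that this product is $1$.

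Now let $v$ be finite and prime to $p$, with $q$ elements in the residue field. The characters $\rho$ and $\rho'$ agree on all elements of order prime to $p$. So they have the same semisimplified reduction modulo $p$ and the same Swan conductor. Thus
\[
a(\rho) - a(\rho') = \dim (\rho')^I - \dim \rho^I = 2h
\]
for an integer $h$, and \ref{deligne} gives
\begin{equation} \label{eq:4}
W(\rho) \, q^h \equiv W(\rho') \bmod p \; .
\end{equation}
Let $f$ be the order of $q$ modulo $p$. We will show that $f$ divides $h$.

Write $\rho = \rho_0 + \rho_1$, where $\rho_0$ is the character of the invariants under $P \cap I$. Then $\rho_0$ and $\rho_0'$ agree on $I$, and $\rho_1^I = 0$. Hence $U = (\rho_1')^I$ has dimension $2h$. It is a symplectic representation of the cyclic group $D/I$ whose character is $K$-even.

If $P \cap I$ is trivial, then $h = 0$. Otherwise let $\omega : D \to \F_p^{\times} \cong \mu_{p-1} \subset K$ describe the action of $D$ on the subgroup of order $p$ in $P \cap I$. Since this subgroup embeds into tame inertia, $\omega$ is unramified of order $f$. An element $g$ with $\omega(g) \neq 1$ fixes no non-trivial linear character of $P \cap I$. So it permutes the eigenspaces of $P \cap I$ in $\rho_1$ without fixing any, and $\rho_1(g) = 0$. As $\omega(g') = \omega(g)$, we also have $\rho_1'(g) = 0$. It follows that $\rho_1' \omega = \rho_1'$, and hence $U \otimes \omega \cong U$.

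Let $m(\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of Frobenius on $U$. We have shown that $m$ is constant on each coset $\lambda \mu_f$. Moreover $m(\lambda) = m(\lambda^{-1})$ by self-duality. The cosets which are not stable under inversion therefore come in pairs, and each pair contributes a multiple of $2f$ to $\dim U$. If $\lambda \mu_f$ is stable under inversion, then $\lambda^2 \in \mu_f$. Hence
\[
\lambda \in \mu_{2(p-1)} \subset \mu_{p^2-1} \subset K \; ,
\]
and $m(\lambda)$ is even because $U$ is $K$-even. So $2f$ divides $\dim U = 2h$. By \eqref{eq:4} the two local root numbers are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schur}]
Let $A$ be the simple factor of $\Q(\chi)[G]$ belonging to $\chi$. For every prime $p$ and every embedding $\oQ \subset \oQ_p$, it is split by $K = M_p(\chi)$. For $p \not\equiv 1 \bmod 4$ we saw this after \ref{yamada}. For $p \equiv 1 \bmod 4$ the character $\chi$ would otherwise be $K$-even, and Proposition \ref{plus} would give $W(\chi) = 1$. The fields $M_p$ also split $\Ha_{\Q}$.

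The field $\Q(\chi)$ is totally real. All conjugates of $\chi$ are symplectic, so $A$ is ramified at every infinite place, as is $\Ha_{\Q(\chi)}$. Only finitely many finite places ramify in either algebra. Hence for a sufficiently large number field $M_0 \subset M$ the two algebras have the same local invariants over $M_0(\chi)$. They are therefore Brauer equivalent over $M_0(\chi)$, and so over $M(\chi)$.
\end{proof}

\begin{punkt} \label{example}
The hypothesis $W(\chi) = -1$ is needed. Let $G = (\mu_5 \times \mu_{13}) \rtimes H_8$, where one generator of $H_8$ inverts only $\mu_5$ and the other only $\mu_{13}$. A faithful character of the cyclic subgroup of order $130$ induces an irreducible symplectic character $\chi$ of degree $4$. Its algebra is the product of quaternion algebras $(a,-1) \otimes (b,-a)$, with $a = (\zeta_5 - \zeta_5^{-1})^2$ and $b = (\zeta_{13} - \zeta_{13}^{-1})^2$. Here $\Q_5(\chi) = M_5$. In this field $-1$ is a square, $a$ is a uniformizer, and $\sqrt{b}$ generates the unramified quadratic extension. So $\chi$ has Schur index $2$ over $M_5$, and hence over $M(i)$. By Theorem \ref{schur} we have $W(\chi) = 1$ for every extension of number fields with group $G$.
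\end{punkt}

\section{Construction of the functors} \label{sec:5}

\begin{proof}[End of the proof of Theorem \ref{main}]
We know that b) implies a) and that a) implies c). Assume c), so that $M \subset F$. Let $\Pi$ be the set of irreducible symplectic Artin characters over $\Q$ with root number $-1$. By \ref{galois} it is stable under $\Gal(\oQ/M)$.

Choose a character $\chi$ in each orbit, and let $G$ be a finite quotient of $\Gal(\oQ/\Q)$ through which it factors. By Theorem \ref{schur} there is a homomorphism $G \to \GL_r(\Ha_{M(\chi)})$ with reduced trace $\chi$, where $2r = \chi(1)$. Restricting scalars to $M$ we obtain, with $n = r \, [M(\chi) : M]$, an action
\[
G \longrightarrow \GL_n(\Ha_M) \longrightarrow \Aut(X^n) \; .
\]
Since $X$ has rank two, the trace of a quaternion on $X$ is its reduced trace. Hence the character of $U_{\chi} = X^n$ is $\tr_{M(\chi)/M} \chi$, the sum over the orbit of $\chi$.

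We now take invariants, as in \cite[\S\,3]{D2}. It suffices to define the functor on number fields $k \subset \oQ$, and we set
\[
V_k = \bigoplus_{\chi} U_{\chi}^{\Gal(\oQ/k)} \; .
\]
The sum is finite, since only characters of the Galois closure of $k$ contribute. An embedding $k \to k'$ extends to an element of $\Gal(\oQ/\Q)$. This element maps $V_k$ to $V_{k'}$, and the map does not depend on the extension. We obtain a functor with Galois descent. For $k/\Q$ Galois, $\nu_k$ is the sum of those $\chi \in \Pi$ which factor through $\Gal(k/\Q)$. This proves b). Under the vanishing conjecture the same functor satisfies \ref{artin}.

Finally assume ii), so that $F$ contains $R = \Q^{\mathrm{ab}} \cap \R$. The local degrees of $R$ at the finite places are divisible by every integer. Hence Brauer classes over $R$ are detected at the real places, and those over $\Q^{\mathrm{ab}}$ vanish. Let $\chi$ be any irreducible Artin character over $\Q$. If it is orthogonal, it is therefore realizable over $R$. If it is not real, then $\chi + \overline{\chi}$ is realizable over $R$. If it is symplectic, its algebra over $R$ is a matrix algebra over $\Ha_R$. In each case we get an object $U_{\chi}$ of $\Th$, a power of $\mathbf{1}$ or of $X$, whose character is the sum over the set $\{\chi, \overline{\chi}\}$. The order of $L(\chi,s)$ at $s = 1/2$ is non-negative by assumption, and it is the same for $\chi$ and $\overline{\chi}$. Repeating the construction with one $U_{\chi}$ for each such set, taken with this multiplicity, gives a functor with property \ref{artin}.
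\end{proof}

Part 2) of Theorem \ref{main} is the only conditional statement in this note. Its conclusion for vector spaces over $M(i)$ implies that $\ord_{s=1/2} L(\chi,s)$ is non-negative and invariant under $\Gal(\oQ/M(i))$. As far as we know, the invariance is open even for Dirichlet characters.

Proofs of Artin's holomorphy conjecture have recently been announced; see \cite{L} and the references there. We have not used them. Granting holomorphy, hypothesis ii) holds for $F = \R$. A Tannakian category over $\R$ then carries a functor with property \ref{artin} if and only if, like $K_{\R}$, it contains an object of rank two with an action of the quaternions.

\end{document}
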